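\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{}
\newcommand{\C}{\mathbf C}\newcommand{\R}{\mathbf R}\newcommand{\Q}{\mathbf Q}
\newcommand{\A}{\mathbb A}\newcommand{\Fq}{\mathbf F_q}\newcommand{\Sy}{\mathrm S}
\newcommand{\reg}{\mathrm{reg}}\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\PConf}{\mathrm{PConf}}\newcommand{\Lie}{\mathrm{Lie}}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\ch}{ch}

\title{Factorization statistics and complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

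\begin{abstract}
Petersen and Tosteson extended Hyde's formula for the factorization statistics of polynomials over a finite field from symmetric groups to Weyl groups. We take up the same question for all finite complex reflection groups. A formula of the same shape always holds with class functions as coefficients, and we determine exactly over which finite fields. Our main theorem classifies the groups for which these coefficients can be made characters of representations, on the whole space and on every transverse slice. They include all Coxeter groups, all Shephard groups, and 29 of the 34 exceptional groups, but not $G(4,2,2)$. For wreath products the formula relates power residue symbols to configurations of points in a punctured three-sphere.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Which groups, which fields: Hyde's formula beyond Weyl groups}

\begin{para}
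The degrees of the irreducible factors of a monic polynomial $f$ of degree $n$ over $\Fq$ determine a conjugacy class in $\Sy_n$. Hyde \cite{Hy} expressed the sum of a class function over all $f$ through the cohomology of the configuration space $\PConf_n(\R^3)$. Petersen and Tosteson \cite{PT} explained this using a nonseparated scheme, and obtained for a Weyl group $W$ the formula
\begin{equation}\label{PT}
\sum_{x\in(\A^n/W)(\Fq)}\chi(x)=q^n\sum_i q^{-i}\big\langle\chi,\ch H^{2i}(M_W,\Q)\big\rangle_W .
\end{equation}
Here $M_W\subset(\R^3)^n$ is the complement of the associated codimension three arrangement. Frobenius attaches to $x$ only a coset of a parabolic subgroup, and $\chi(x)$ is the value of $\chi$ on the minimal representative of this coset.
\end{para}

\begin{para}
Both sides of \eqref{PT} use the real structure of $W$. On the other hand $\A^n/W$ is an affine space for every complex reflection group. So one asks:
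\begin{quote}\emph{Does every reflection group have a Hyde formula?}\end{quote}
Without chambers there are no minimal representatives. We will therefore allow every consistent way of choosing representatives, and ask whether one of them puts a graded representation on the right hand side.
\end{para}

\begin{para}
Let $W$ be a finite reflection group on $V=\C^n$, with exponents $m_1,\dots,m_n$ (the degrees minus one). A \emph{flat} is an intersection of mirrors, that is, of reflecting hyperplanes. For a flat $X$, let $W_X$ and $N_X$ be its pointwise and setwise stabilizers.
\end{para}

\begin{defn}
A \emph{Frobenius rule} singles out a set of \emph{distinguished} elements in each $N_X$, so that
\begin{enumerate}
\item those in any coset of $W_X$ form exactly one $W_X$-conjugacy class;
\item powers of distinguished elements are distinguished;
\item conjugation by $w\in W$ takes those of $N_X$ to those of $N_{wX}$.
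\end{enumerate}
Put $\tau_X(g)=|C_{W_X}(g)|$ if $g\in N_X$ is distinguished, and $\tau_X(g)=0$ otherwise. Define class functions $K_X$ on $N_X$, recursively, and $R_i$ on $W$ by
\begin{equation}\label{K}
\tau_X(g)=\sum_{Y\supseteq X,\ gY=Y}K_Y(g),\qquad R_i(g)=\sum_{\codim Y=i,\ gY=Y}K_Y(g).
\end{equation}
The rule is \emph{effective} if every $K_X$ is the character of a representation. In that case so is every $R_i$.
\end{defn}

\begin{para}
Rules exist for every $W$ (\S\ref{torsors}), and minimal representatives are an example. Condition (2) says that the choice is compatible with extending the finite field. Effectivity says that a Hyde formula holds on the transverse slice to each flat (\S\ref{slices}). It is also necessary for an explanation in the style of \cite{PT}, by a glued scheme without odd cohomology (Proposition~\ref{bug}).
\end{para}

\begin{para}
Write $W\subset\mathrm{GL}_n(\mathcal O)$, where $\mathcal O\subset\C$ is the local ring of a prime in a number field, and let $\Fq$ contain the residue field. Points $x\in(\A^n/W)(\Fq)$ are $W$-orbits in $\overline{\mathbf F}{}_q^{\,n}$ stable under the Frobenius map $F$. Consider the condition
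\begin{equation}\tag{$*$}
\text{the fixed space of each $w\in W$ has the same dimension over $\Fq$ as over $\C$.}
\end{equation}
It holds if $q$ is prime to $|W|$, and for all $q$ if $W$ is the group of permutation matrices. Under $(*)$, any $y\in x$ has stabilizer $W_X$ for a flat $X=X(y)$ (Lemma~\ref{reduction}). The \emph{Frobenius coset} $\{g:gy=Fy\}$ is then a coset of $W_X$ in $N_X$, and we let $\chi(x)$ be the value of $\chi$ on its distinguished elements.
\end{para}

\begin{thm}\label{formula}
Fix a Frobenius rule on $W$. Then $\sum_iR_i$ is the regular character, and $\sum_iR_i(1)t^i=\prod_j(1+m_jt)$. If $(*)$ holds, then for every class function $\chi$
\begin{equation}\label{main}
\sum_{x\in(\A^n/W)(\Fq)}\chi(x)=q^n\sum_iq^{-i}\langle\chi,R_i\rangle_W .
\end{equation}
If $(*)$ fails, then \eqref{main} fails for some $\chi$, however one picks elements from the Frobenius cosets, provided that $1$ is picked whenever it is available.
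\end{thm}

\begin{para}
This is a direct count. Its last clause shows that $(*)$ must also be assumed in \eqref{PT}, which is stated in \cite{PT} for all $q$; the group $\{\pm1\}$ in characteristic $2$ is the simplest counterexample. The substance of a Hyde formula is that its coefficients come from representations, and this is the subject of our main theorem.
\end{para}

\begin{thm}\label{classification}
An irreducible finite complex reflection group has an effective Frobenius rule if and only if it is \emph{not} one of the following:
\begin{enumerate}
\item[(a)] $G(m,p,2)$ with $p$ and $m/p$ both even;
\item[(b)] $G(m,p,n)$ with $n\ge3$, $p$ even and $4\mid m$;
\item[(c)] $G(m,p,n)$ with $p$ divisible by an odd prime $r\le n$;
\item[(d)] $G_{27}$, $G_{29}$, $G_{31}$, $G_{33}$, $G_{34}$.
\end{enumerate}
A reducible group has one if and only if all its factors do. For any real group, minimal representatives form an effective rule with $R_i=\ch H^{2i}(M_W,\Q)$. In case (a), $R_2$ is not a character for any rule.
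\end{thm}

\begin{para}
Thus the displayed question has a negative answer, already for the group $G(4,2,2)$ of order $16$. Away from the list, \eqref{main} holds with $R_0,\dots,R_n$ the pieces of a grading of the regular representation.

For wreath products we can be more concrete. Let $\Gamma=\mu_m$ and $q\equiv1\pmod m$, and identify $\Gamma$ with $\mu_m(\Fq)$. A conjugacy class of $\Gamma\wr\Sy_n=G(m,1,n)$ is a list of cycles with labels in $\Gamma$. We attach one to a monic $f\in\Fq[u]$ of degree $n$, counting factors with multiplicity. A monic irreducible factor $h\ne u$ of degree $d$ gives a $d$-cycle labelled by the residue symbol $((-1)^dh(0))^{(q-1)/m}$, and a factor $u$ gives a $1$-cycle labelled $1$. Let $\Gamma$ act by scalars on $S^3\subset\C^2$, and let $\Sigma$ be the complement of one orbit.
\end{para}

\begin{thm}\label{wreath}
Let $\PConf^\Gamma_n(\Sigma)$ be the space of $n$-tuples of points of $\Sigma$ lying in distinct orbits. For every class function $\chi$ on $\Gamma\wr\Sy_n$,
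\[
\sum_{f\ \mathrm{monic},\ \deg f=n}\chi(f)=q^n\sum_iq^{-i}\big\langle\chi,\ch H^{2i}(\PConf_n^\Gamma(\Sigma),\Q)\big\rangle_{\Gamma\wr\Sy_n}.
\]
\end{thm}

\begin{para}
For $m=1$ we have $\Sigma=\R^3$, and this is Hyde's theorem. Two things are not done in this paper. In rank at least three we do not decide which of the excluded groups satisfy the weaker condition that just the sums $R_i$ be characters. And we realize the $R_i$ as the cohomology of a natural manifold only for real groups and wreath products.
\end{para}

\subsection{Structure of the paper}

\begin{para}
Section~\ref{road} recalls earlier work, proves Theorem~\ref{formula}, and treats the two families with a topological interpretation. Section~\ref{effective} proves the classification. Four small obstructions account for all excluded groups. The constructions use free Lie algebras for the infinite series, and roots and central characters for the exceptional groups. No computer calculation is needed beyond what goes into the standard tables.
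\end{para}

\section{The road to the general formula}\label{road}

\subsection{Squarefree, weighted, and real}

\begin{para}
On the locus where $W$ acts freely there is nothing to choose, and the trace formula applies directly. See Church--Ellenberg--Farb \cite{CEF} for $\Sy_n$, Jim\'enez Rolland--Wilson \cite{JW} for Type B, and Casto \cite{Ca} for wreath products. Gadish \cite{Ga} includes the ramified points by averaging over the Frobenius coset, which gives a different statistic. For Weyl groups, the distribution of Frobenius classes is close in spirit to Fulman's work on semisimple orbits and card shuffling \cite{Fu}. For real groups, the representations $K_X$ induce to the Eulerian representations studied by Brauner \cite{B1}.
\end{para}

\begin{para}\label{torsors}
All the rules we construct arise as follows. Suppose given, for one flat $X$ in each orbit, an $N_X$-set $T_X$ on which $W_X$ acts simply transitively, and transport these \emph{torsors} to all flats. Call $g\in N_X$ distinguished if it fixes a point of $T_X$. Each coset of $W_X$ has exactly one element fixing a given point, so this is a rule, and $\tau_X$ is the character of $\C[T_X]$.

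A torsor is the same as a complement to $W_X$ in $N_X$, up to conjugacy. Complements always exist, by Howlett \cite{Ho} for real groups and Muraleedaran--Taylor \cite{MT} in general. We take from these papers the idea of finding complements as stabilizers of sets of roots. What is new here is the positivity condition, which relates the choices at different flats.
\end{para}

\subsection{Counting one flat at a time}

\begin{para}
We use two classical theorems, for which see \cite{LT}. By Steinberg's theorem, the pointwise stabilizer of any subset of $V$ is generated by reflections; in particular each fixed space $V^w$ is a flat. The Shephard--Todd formula is $\sum_wt^{\codim V^w}=\prod_j(1+m_jt)$. It implies that every reflection group $G$ has an element $w$ with $V^w=V^G$. We write $\bar Y$ for the reduction of the lattice $Y\cap\mathcal O^n$, a linear subspace of $\A^n$ of dimension $\dim Y$.
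\end{para}

\begin{lem}\label{reduction}
Assume $(*)$. The stabilizer of $y\in\overline{\mathbf F}{}_q^{\,n}$ is $W_X$ for a flat $X$, and a flat $Y$ satisfies $y\in\bar Y$ if and only if $Y\supseteq X$.
\end{lem}

\begin{proof}
By $(*)$, $w$ fixes $y$ exactly when $y\in\overline{V^w}$, and then all of $W_{V^w}$ fixes $y$. So the stabilizer $G$ is generated by reflections. Choose $w\in G$ with $V^w=V^G=:X$. Then $W_X\subseteq G\subseteq W_X$. Given $Y$, choose $w$ with $V^w=Y$. Then $y\in\bar Y\iff w\in W_X\iff Y\supseteq X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
Since $1$ is distinguished, $\tau_X$ restricts to the regular character of $W_X$. Taking $X=V^W$ gives $\sum R_i=\reg$. Evaluating \eqref{K} at $1$ gives inductively $K_X(1)=\#\{w:V^w=X\}$, and hence the formula for the $R_i(1)$.

Assume $(*)$. The values of $\tau_X$ on any coset of $W_X$ add up to $|W_X|$, and the orbit of $y$ has $|W|/|W_{X(y)}|$ elements. Therefore
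\[
\sum_x\chi(x)=\frac1{|W|}\sum_{g\in W}\chi(g)\sum_{y:\,Fy=gy}\tau_{X(y)}(g).
\]
By \eqref{K} and Lemma~\ref{reduction}, the inner sum equals
\[
\sum_{Y=gY}K_Y(g)\,\#\{y\in\bar Y:Fy=gy\}=\sum_{Y=gY}K_Y(g)\,q^{\dim Y}=\sum_iq^{n-i}R_i(g),
\]
where the first equality is Lang's theorem. As $R_i$ is real valued, \eqref{main} follows.

Now suppose $(*)$ fails, and let $\chi$ be the indicator function of $1$. The left side of \eqref{main} counts the $W$-orbits on $\Fq^n$. By Burnside's lemma it is $|W|^{-1}\sum_w\#(\Fq^n)^w$. The right side is $|W|^{-1}\sum_wq^{\dim V^w}$. Fixed spaces can only grow under reduction, and at least one does.
\end{proof}

\begin{para}\label{slices}
The same count can be made on the slice $\A^n/\bar X$, with Frobenius twisted by $g\in N_X$. The result is
\[
\sum_{Y\supseteq X,\ gY=Y}K_Y(g)\,q^{\dim Y-\dim X}.
\]
Its constant term is $K_X(g)$, and the other coefficients are induced from the $K_Y$. So a rule is effective precisely when, on every slice, the coefficients are characters of $N_X$.
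\end{para}

\subsection{Real groups and bug-eyed covers}

\begin{para}\label{real}
Let $W$ be real, and let $T_X$ be the set of chambers of $W_X$. This gives the rule of minimal representatives. Let $M_X$ be the complement in $(V_\R/X_\R)\otimes\R^3$ of the arrangement defined by the mirrors of $W_X$. By the equivariant Goresky--MacPherson formula \cite{SW} (see also \cite{B1}), $M_X$ has no odd cohomology, and
\[
H^{2i}(M_X)=\bigoplus_{Y\supseteq X,\ \codim Y=i}H^{2i}(M_Y)
\]
as representations of $N_X$. As in \cite{PT}, let a circle rotate $\R^3$. The Lefschetz number of $g\in N_X$ on $M_X$ is the Euler characteristic of the points fixed by $g$ and by the circle. These points form one convex set for each chamber preserved by $g$. So $H^*(M_X)$ has character $\tau_X$, and \eqref{K} gives $K_X=\ch H^{2\codim X}(M_X)$. The rule is effective, and $R_i=\ch H^{2i}(M_W)$.
\end{para}

\begin{para}
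For any $W$, suppose we have torsors together with maps $T_X\to T_Y$ for $X\subseteq Y$, compatible with composition and with $W$. Assume $(*)$. Take copies of $\A^n$ indexed by $T_{V^W}$, and glue two copies along the open set of $y$ at which their indices have the same image in $T_{X(y)}$. This gives an \'etale map $\pi\colon\mathcal X\to\A^n$ with $W$ acting freely on $\mathcal X$. For chambers it is the scheme of Proudfoot \cite{Pr} on which the proof in \cite{PT} rests.
\end{para}

\begin{prop}\label{bug}
If $\mathcal X_{\overline{\mathbf F}_q}$ has no $\ell$-adic cohomology in odd degrees, then the rule is effective.
\end{prop}

\begin{proof}
The cohomology of $\mathcal X$ is dual to $H^*_c(\A^n,\pi_!\Q_\ell)$, with a shift by $2n$. The sheaf $\pi_!\Q_\ell$ is pulled back from the equivariant representation $X\mapsto\Q_\ell[T_X]$ of the poset of flats. Take a minimal injective resolution $I^\bullet$ of this representation. Then $I^j$ pulls back to $\bigoplus_XI^j_X\otimes\Q_{\ell,\bar X}$, where $I^j_X$ is a representation of $N_X$. By minimality the components $I^j_X\to I^{j+1}_X$ of the differential vanish.

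The spectral sequence computing $H^*_c$ has $E_1^{j,2d}=\bigoplus_{\dim X=d}I^j_X(-d)$, and its odd rows are zero. Its first differential vanishes by minimality, and the later ones vanish by weights. The hypothesis therefore forces $I^1=0$. So $\pi_!\Q_\ell\cong I^0$, and $K_X=\ch I^0_X$.
\end{proof}

\subsection{Wreath products and residue symbols}

\begin{para}\label{ring}
Let $\Gamma=\mu_m$ with $m\ge2$. We work in the ring $\prod_{k\ge0}\mathrm{Rep}(\Gamma\wr\Sy_k)$ with the induction product. For an element $A$ and a finite set $B$, write $A(B)$ for the corresponding virtual representation of $\Gamma\wr\Sy_B$. By Schur--Weyl duality, elements can be viewed as polynomial functors in vector spaces $U_\theta$, one for each character $\theta$ of $\Gamma$. The scalar matrices $\Gamma$ act on $U_\theta$ by $\theta$.

Put $U=\bigoplus U_\theta$. Let $L$ be the free Lie algebra on $U$, and let $S$ denote the symmetric algebra, so that $S(A+A')=S(A)S(A')$. The Poincar\'e--Birkhoff--Witt theorem says that
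\[
S(L)=(1-U)^{-1},
\]
and the right side is the regular representation in each degree. Such decompositions for wreath products appear in work of Poirier \cite{Po}.

We also use the multilinear form of the theorem \cite{Re}. The span of the total orders on $B$ is the sum, over partitions $\{B_j\}$ of $B$, of $\bigotimes_j\Lie(B_j)$. Reversing the order acts on this summand by $\prod_j(-1)^{|B_j|-1}$.
\end{para}

\begin{para}\label{wreathrule}
A flat of $G(m,1,n)$ has the form $X=\lambda_1\oplus\dots\oplus\lambda_d$. Here $\{1,\dots,n\}=B_0\sqcup B_1\sqcup\dots\sqcup B_d$, and $\lambda_j\subset\C^{B_j}$ is spanned by a vector with entries in $\Gamma$. We call $B_0$, which may be empty, the \emph{zero block}. A \emph{frame} on $B$ is a total order on $B$ together with a vector in $\Gamma e_i$ for each $i\in B$. Let $T_X$ consist of a frame on $B_0$ and a total order on each other block.

A flat containing $X$ is given by a partition of each $B_j$, $j\ge1$, and by a smaller zero block together with blocks and lines on the rest of $B_0$. Moreover $\bigoplus_\lambda\Lie(B)=L^\Gamma(B)$, where $\lambda$ runs over the possible lines on $B$. Hence \eqref{K} is solved by
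\begin{equation}\label{Kseries}
K_X=\kappa(B_0)\otimes\bigotimes_{j\ge1}\Lie(B_j),
\end{equation}
where $\kappa\cdot S(L^\Gamma)=S(L)$. Thus $\kappa=S(L^*)$, with $L^*$ the sum of the nontrivial $\Gamma$-isotypic components of $L$. The rule is effective. Writing $L_k$ for the degree $k$ part, $\sum_it^iR_i$ is the degree $n$ part of
\begin{equation}\label{series}
S\Big(\sum_{k\ge1}t^{k-1}L_k^\Gamma+t^kL_k^*\Big).
\end{equation}
\end{para}

\begin{proof}[Proof of Theorem~\ref{wreath}]
We may assume $m\ge2$. Condition $(*)$ holds, since the dimension of a fixed space is the number of cycles labelled $1$. The quotient map sends $y$ to $f=\prod_i(u-y_i^m)$.

For an irreducible factor $h\ne u$ of degree $d$, choose $z$ with $h(z^m)=0$, and use the coordinates $(z,z^q,\dots,z^{q^{d-1}})$ for each copy of $h$. On these coordinates $F$ acts as a $d$-cycle with label
\[
z^{q^d-1}=((-1)^dh(0))^{(q-1)/m}.
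\]
Let $g$ consist of these cycles, and act as the identity on the zero coordinates. Then $gy=Fy$. Also $g$ fixes a frame on $B_0$ and preserves the orders obtained by numbering the copies of each factor. So $g$ is distinguished, and $\chi(f)$ is the statistic of Theorem~\ref{formula}.

It remains to identify the cohomology with \eqref{series}. We use the Leray spectral sequence of $j\colon\PConf_n^\Gamma(\Sigma)\hookrightarrow\Sigma^n$, following Totaro \cite{To}; see \cite{BG} for general results on orbit configuration spaces. As $\Gamma$ acts freely and preserves orientation, the local models are products of configuration spaces of $\R^3$. The top cohomology of $\PConf_B(\R^3)$ is $\Lie(B)$, in degree $2(|B|-1)$ \cite{Co}. So the odd direct images vanish. The sheaf $R^{2b}j_*\C$ is a sum, over flats of codimension $b$ with empty zero block, of constant sheaves with stalk $\bigotimes\Lie(B_j)$ on the corresponding diagonals $\Sigma^{n-b}$.

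By Alexander duality, the cohomology of $\Sigma$ is the trivial representation in degree $0$ and $\C[\Gamma]-1$ in degree $2$. Everything is in even degree, so the spectral sequence degenerates. A block of size $k$ contributes $L_k^\Gamma$ in degree $2k-2$ and $L_k^*$ in degree $2k$, which is \eqref{series}.
\end{proof}

\begin{rem}
For $m=2$ this configuration space is the one studied by Brauner in \cite{B2}, and our rule is not that of minimal representatives. If $a$ is a nonsquare, we attach the element $-1$ of the hyperoctahedral group to $(u-a)^2$, whereas the minimal representative is a reflection. Accordingly, in the Type B statement of \cite{PT} repeated even factors must be grouped into pairs. The literal factorization type is governed by Theorem~\ref{wreath}.
\end{rem}

\section{Effective rules}\label{effective}

\subsection{Conventions and first reductions}

\begin{para}
We identify representations with their characters, and write $A\le B$ if $B-A$ is a character or zero. We often use that $\Ind_{G'}^G\phi\le\Ind_{G''}^G(\phi|_{G''})$ for a character $\phi$ of $G'$ and a subgroup $G''\subseteq G'$. Let $Z$ be the center of $W$, let $e_H=|W_H|$ for a mirror $H$, and put $J_X=\tau_X-K_X$. The orders, centers, mirrors and flats of the exceptional groups are taken from \cite{LT} and \cite[Appendix C]{OT}.

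For $G(m,p,n)$ put $e=m/p$ and $\zeta=\exp(2\pi i/m)$. This group consists of the $g\in\Gamma\wr\Sy_n$ for which the product $\delta(g)$ of the nonzero entries lies in $\mu_e$.
\end{para}

\begin{para}\label{heredity}
A rule on $W$ restricts to a rule on any parabolic subgroup, and the functions $\tau_X$ and $K_X$ restrict along with it. So having an effective rule passes to parabolic subgroups. Rules on two groups give a rule on their product, for which $\tau_X$ and $K_X$ are exterior products. This reduces Theorem~\ref{classification} to irreducible groups.
\end{para}

\begin{lem}\label{mirror}
If $K_H$ is a character, or if $N_H/W_H$ is cyclic, then $K_H=\psi+\dots+\psi^{e_H-1}$ for a homomorphism $\psi\colon N_H\to\mu_{e_H}$ which is injective on $W_H$.
\end{lem}

\begin{proof}
Since $N_H$ centralizes $W_H$, each coset has one distinguished element, and $\tau_H=1+K_H$ is $e_H$ times the indicator function of these elements. In the first case they form the kernel of $\tau_H$. In the second they are the powers of a single element. Either way they form a complement to $W_H$, and we let $\psi$ be the projection to $W_H\cong\mu_{e_H}$.
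\end{proof}

\subsection{Four obstructions}

\begin{para}[Three orbits of even order]\label{obs1}
Let $W=G(m,p,2)$ with $p$ even, and take any rule. The mirrors $H_1=\{x_1=x_2\}$ and $H_2=\{x_1=\zeta x_2\}$ lie in different orbits. Their stabilizers are $Z\times\langle s_j\rangle$, where $s_j$ is the reflection in $H_j$ and $Z=\mu_{2e}=\langle z\rangle$. In rank two $N_H/W_H$ acts faithfully on the line $H$, so Lemma~\ref{mirror} applies. Thus $K_{H_j}=\epsilon_j$ takes values $\pm1$, and $\epsilon_j(s_j)=-1$. A linear character $\phi$ of $W$ occurs in $\Ind^W\epsilon_j$ if and only if $\phi(s_j)=-1$ and $\phi(z)=\epsilon_j(z)$.

If a linear character occurs twice in $R_1$, then $R_2=\reg-1-R_1$ is not a character. For example,
\begin{equation}\label{twice}
\text{if $\epsilon_1(z)=\epsilon_2(z)=1$, then the sign $\sgn$ of the permutation occurs twice in $R_1$.}
\end{equation}
Suppose now that $e$ is even too. We show that some linear character always occurs twice. The character $\eta=\delta^{e/2}$ has $\eta(s_j)=1$ and $\eta(z)=-1$. So if $\epsilon_1(z)=\epsilon_2(z)=-1$, then $\eta\cdot\sgn$ occurs twice. We may thus assume $\epsilon_1(z)\ne\epsilon_2(z)$.

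The stabilizer of $H_3=\{x_1=0\}$ is the diagonal subgroup, generated by $\diag(\zeta^p,1)$ and $\diag(\zeta,\zeta^{-1})$. Its four $\pm1$-valued characters are the restrictions of $1,\eta,\nu,\eta\nu$. Here $\nu(g)$ is the $(m/2)$th power of either nonzero entry of $g$; the two powers agree because $p$ is even. So the constituent $\psi^{e/2}$ of $K_{H_3}$ extends to two characters $\phi$ and $\phi\cdot\sgn$ of $W$, and both occur in $\Ind^WK_{H_3}$. Choose $j$ with $\epsilon_j(z)=\phi(z)$. One of the two extensions is $-1$ on $s_j$, and so also occurs in $\Ind^W\epsilon_j$.
\end{para}

\begin{para}[A square root of the center]\label{obs2}
Let $W=G(m,p,3)$ with $4\mid p$ and $e$ odd, and suppose it has an effective rule. Keep the notation above for the parabolic subgroup $G(m,p,2)$. By Lemma~\ref{mirror}, $\epsilon_j$ extends to a $\pm1$-valued character of the stabilizer of $H_j$ in $W$. For $\xi$ a primitive $4e$th root of unity, this stabilizer contains $\diag(\xi,\xi,\xi^{-2})$. The square of this element is the product of $\diag(\xi^2,\xi^2,1)$, which generates the center of $G(m,p,2)$, and of $\diag(1,1,\xi^{-4})$, which has odd order. Hence $\epsilon_1(z)=\epsilon_2(z)=1$. By \eqref{twice} this contradicts effectivity.
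\end{para}

\begin{lem}\label{rigid}
Fix an effective rule, an element $z\in Z$, and a flat $X$ such that $W_X$ is a complexified real reflection group. Suppose $z$ acts by the same sign $\epsilon$ on $K_H$ for all mirrors $H\supseteq X$. Then $z$ acts on $K_X$ as $\epsilon^{\codim X}$.
\end{lem}

\begin{proof}
We induct on $c=\codim X$, and may assume $c\ge2$. Write $\sum_ja_jt^j=\prod(1+m_it)$, the product being over the nonzero exponents of $W_X$. Thus $a_j$ is the total dimension of the $K_Y$ with $Y\supseteq X$ of codimension $j$. Since $W_X$ is real, one exponent is $1$. This gives $\sum(-1)^ja_j=0$ and $a_c<|W_X|/2$. Since $z$ is central, $\tau_X(z)$ is $0$ or $|W_X|$.

If $\epsilon=1$, induction gives $\tau_X(z)\ge|W_X|-2a_c>0$. So $\tau_X(z)=\tau_X(1)$, and $z$ acts trivially. If $\epsilon=-1$, then $z$ acts nontrivially on $\tau_X$, so $\tau_X(z)=0$. By induction $K_X(z)=-\sum_{j<c}(-1)^ja_j=(-1)^ca_c$, as required.
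\end{proof}

\begin{para}[Too many invariants]\label{obs3}
The $Z$-invariants in the regular representation have dimension $|W/Z|$. In two cases an effective rule would produce more.

Let $W=G(m,p,r)$, with $r$ an odd prime dividing $p$. Then $Z=\mu_{er}$ and $|W/Z|=m^{r-1}(r-1)!$. The mirrors $x_i=\zeta^kx_j$ form one orbit. There are $m^{r-1}$ lines $X$ spanned by vectors with entries in $\Gamma$. Each has $W_X\cong\Sy_r$, even codimension, and $K_X(1)=(r-1)!$. By Lemma~\ref{rigid}, $Z$ acts trivially on these $K_X$. Together with $K_V=1$, they exceed $|W/Z|$.

Let $W=G_{27}$, so that $|W/Z|=360$. The mirrors form one orbit, the parabolic subgroups of rank two are dihedral, and the exponents are $5,11,29$. By Lemma~\ref{rigid}, $Z$ acts trivially on $R_2$. But $R_2(1)=55+145+319=519$.
\end{para}

\subsection{The infinite series}

\begin{prop}\label{infinite}
Suppose that no odd prime $r\le n$ divides $p$, and that either $p$ is odd, or $p$ is even and $m\equiv2\pmod4$. Then $G(m,p,n)$ has an effective rule.
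\end{prop}

\begin{para}[The torsors]
We may assume $m\ge2$, and we modify \S\ref{wreathrule}. If $p$ is odd put $\Gamma'=\Gamma$. If $p$ is even write $\Gamma=\{\pm1\}\times\Gamma'$. Let $\Gamma_1\subseteq\Gamma'$ be the product of the Sylow subgroups of $\Gamma$ at the odd primes dividing $p$, and let $E=\Gamma_1\cap\mu_e$. The $\Gamma_1$-component of $\delta$ is a homomorphism $\delta_1\colon W\to E$. We define $T_X$ as a product over blocks.

A nonempty zero block, of size $k$, contributes the product of $E$ with a set of frames. The frames are taken modulo the scalars $\Gamma_1$ and, if $p$ is even, modulo the sign of the first vector. An element $g\in N_X$ acts on $E$ as multiplication by $\delta_1(g)$. This product has $m^kk!/p$ elements, and we claim that $G(m,p,k)$ acts freely on it. An element fixing a point is $\gamma\in\Gamma_1$ times a sign change of at most one coordinate. The sign change is trivial, because for even $p$ the group $\mu_e$ has odd order. Then $\delta_1=\gamma^k=1$, and $\gamma=1$ because $k\le n$ is prime to $|\Gamma_1|$.

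For odd $p$, any other block $(B,\lambda)$ contributes the total orders on $B$. For even $p$ it contributes the pairs $(\prec,v)$, with $v\in\lambda$ a vector with entries in $\Gamma$. These are taken modulo $(\prec,v)\sim(\prec,\gamma v)$ for $\gamma\in\Gamma'$ and $(\prec,v)\sim(\succ,-v)$. In other words, the scalar $-1$ reverses the order.
\end{para}

\begin{proof}[Proof of Proposition~\ref{infinite}]
If $p$ is odd put $U_+=U$, $U_-=0$, $P=L^{\Gamma'}$ and $Q=0$. If $p$ is even let $U_\pm$ be the eigenspaces of $-1$, and write $L^{\Gamma'}=P\oplus Q$, where $P$ has odd and $Q$ even degree in $U_+$. For even $p$, $P$ is the part of $L^{\Gamma'}$ on which $-1$ acts in degree $k$ as $(-1)^{k-1}$.

By \S\ref{ring}, formula \eqref{Kseries} still holds, where for even $p$ the scalar $-1$ acts on $\Lie(B)$ as $(-1)^{|B|-1}$. Now $\kappa\cdot S(P)$ is the series of permutation representations of the zero blocks. It carries a commuting action of $E$, through which $N_X$ acts via $\delta_1$. (If $e=1$, zero blocks of size one do not define flats. This is harmless, since then $\kappa$ vanishes in degree one.) We must show $\kappa\ge0$.

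Let $M\subseteq L$ be the free Lie algebra on $U_-$. The series of the sets of frames, modulo the stated relations, is
\[
\Theta=\big(1+U_+(1-U)^{-1}\big)^{\Gamma_1}=\big((1-U_-)(1-U)^{-1}\big)^{\Gamma_1}=S(L-M)^{\Gamma_1}.
\]
The $E$-invariant part of $\kappa$ is $\Theta/S(P)$. Each nontrivial character of $E$ occurs with coefficient $(\Theta-1)/S(P)$. Let $L^*$ and $M^*$ be the sums of the nontrivial $\Gamma'$-isotypic components. We have $M^*\subseteq L^*$ and $M^{\Gamma'}\subseteq Q$, and $\Gamma_1$ acts trivially on $P$ and $Q$. Hence
\[
\Theta/S(P)=A_1A_2,\qquad A_1=S(Q-M^{\Gamma'})\ge1,\qquad A_2=S(L^*-M^*)^{\Gamma_1}\ge1 .
\]
This settles the invariant part.

By the Shirshov--Witt theorem \cite{Re}, a graded subalgebra of a free Lie algebra is freely generated by any graded lift of its abelianization. Let $G$ and $G'$ be the abelianizations of $L^{\Gamma'}$ and $M^{\Gamma'}$. Since $M^{\Gamma'}$ is the part of $L^{\Gamma'}$ of degree zero in $U_+$, we have $G'\le G$. By Poincar\'e--Birkhoff--Witt, $A_1=S(Q)(1-G')$ and $1/S(P)=S(Q)(1-G)$. Therefore
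\[
(\Theta-1)/S(P)=A_1(A_2-1)+S(Q)(G-G')\ge0.\qedhere
\]
\end{proof}

\subsection{Rank two}

\begin{prop}\label{ranktwo}
The groups $G_4,\dots,G_{22}$, and the groups $G(m,p,2)$ with $p$ even and $e$ odd, have effective rules.
\end{prop}

\begin{proof}
For a mirror $H_j$ in each orbit choose $\psi_j\colon N_{H_j}\to\mu_{e_j}$ injective on $W_{H_j}$, where $e_j=e_{H_j}$, and take $T_{H_j}=N_{H_j}/\ker\psi_j$. Such a $\psi_j$ always exists, since the abelianization of $W$ is $\prod_jW_{H_j}$. We have
\[
1+\Ind^WK_{H_j}\le\Ind^W_{\ker\psi_j}1\le\reg .
\]
Suppose the sets of central characters $\{\psi_j^a|_Z:0<a<e_j\}$ are pairwise disjoint. Then the $\Ind^WK_{H_j}$ have no common constituents, so $J_0\le\reg$ and the rule is effective. This already covers $G_4$, $G_8$, $G_{12}$, $G_{16}$, $G_{20}$ and $G_{22}$, which have a single orbit.

The sets are disjoint if $\psi_0|_Z=1$ and the other $\psi_j|_Z$ have pairwise coprime orders $e_j$. Number the orbits of the remaining exceptional groups as follows.
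\[
\begin{array}{c|ccccccccccccc}
&G_5&G_6&G_7&G_9&G_{10}&G_{11}&G_{13}&G_{14}&G_{15}&G_{17}&G_{18}&G_{19}&G_{21}\\\hline
|Z|&6&4&12&8&12&24&4&6&12&20&30&60&12\\
e_0&3&3&3&2&3&2&2^*&2&2^*&2&3&2&2\\
e_1,e_2&3&2&2,3&4&4&3,4&2&3&2,3&5&5&3,5&3
\end{array}
\]
A star marks an orbit of six mirrors. For every unstarred orbit, comparing orders gives $N_H=Z\times W_H$, so $\psi_j|_Z$ can be prescribed freely. The entries in the last row are coprime divisors of $|Z|$, so the required choice exists. For $G_{13}$ and $G_{15}$ choose $\psi_0$ first. If it is nontrivial on $Z$, exchange the roles of the orbits $0$ and $1$.

For $G(m,p,2)$ use the mirrors of \S\ref{obs1}. Take $\epsilon_1(z)=1$ and $\epsilon_2(z)=-1$. If $e>1$, take $\psi=\delta$ at $H_3$; it has odd order $e$ on $Z$.
\end{proof}

\subsection{The last four groups}

\begin{para}[The group $G_{24}$]\label{G24}
Here $W=\{\pm1\}\times G$ with $G=\mathrm{PSL}_2(\mathbf F_7)$. Call a representation \emph{even} or \emph{odd} according to the action of $-1$. There is one orbit of mirrors. As $W$ is defined over $\Q(\sqrt{-7})$, the group $N_H$ acts on $V/H$ by $\pm1$, and we let $T_H$ be a pair of opposite roots. Then $R_1$ is odd and is induced from a linear character, so $R_1\le\reg$.

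There are two orbits of lines, with $W_X$ of type $A_2$ or $B_2$, and $N_X=W_X\times\{\pm1\}$. Let $T_X$ be the set of chambers of a real form of $W_X$. As in the real case, the $K_H$ with $H\supseteq X$ make up the odd functions on $T_X$. So $K_X$ is the space of even functions modulo constants.

As a representation of $N_X/\{\pm1\}$, $K_X$ is $\Ind_{C_3}^{\Sy_3}\omega$ in type $A_2$, where $\omega$ is a nontrivial character. In type $B_2$, $1+K_X$ is induced from the trivial character of a subgroup $C_2$. Hence
\[
R_0+R_2\le\Ind_{C_3}^G\omega+\Ind_{C_2}^G1 .
\]
The irreducible characters of $G$ have degrees $1,3,3,6,7,8$. Their values are $1,0,0,0,1,-1$ on elements of order $3$, and $1,-1,-1,2,-1,0$ on involutions. So their multiplicities on the right are $1,2,2,6,5,7$, none of which exceeds the degree. Thus $J_0\le\reg$, and the rule is effective.
\end{para}

\begin{para}[Roots]\label{roots}
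From now on $\omega=\exp(2\pi i/3)$. The groups $G_{26}$ and $G_{32}$ are defined over $\Q(\omega)$ and contain $\mu_6$. So we can choose equivariantly a set $\Phi_H$ of six unit roots for each mirror, forming one $\mu_6$-orbit. Put $T_H=\Phi_H/\{\pm1\}$ if $e_H=3$, and $T_H=\Phi_H/\mu_3$ if $e_H=2$. Then $K_H$ is even in the first case and odd in the second.

If $W_X\cong G_4$, let $T_X$ be the set $\Phi_X$ of its $24$ roots. No two of the four mirrors of $G_4$ are orthogonal, so $G_4$ acts freely on $\Phi_X$. Let $\pi_X$ be the permutation character on these mirrors, and use superscripts $\pm$ for even and odd parts. Since $\C[\Phi_X]^+=\pi_X+\sum_HK_H$, we get
\[
K_X=\C[\Phi_X]^-+(\pi_X-1)\ge0 .
\]
If $W_X$ is a product of groups of these kinds, we use the product torsor. Then $K_X$ is the tensor product of the contributions of the factors.
\end{para}

\begin{para}[The Hessian configuration]
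Write $D=G_{26}=G_{25}\times\{\pm1\}$, in coordinates in which $D\supset G(3,1,3)$. Let $s$ be the transposition $(12)$ and let $t=\diag(1,1,\omega)$. The nine reflections of order two in $D$ are conjugate to $s$ and generate $G(3,3,3)$. The twelve mirrors of $G_{25}$ fall into four orthogonal triples. One of them is the triple of coordinate planes, with stabilizer $G(3,1,3)\times\{\pm1\}$; we may take the $e_i$ to be roots.

Among the flats of $G_{25}$ there are twelve \emph{axes}, of type $C_3\times C_3$, each the intersection of two mirrors in a triple. The other nine lines have type $G_4$, and are the root lines of the conjugates of $s$. The quotient $D/\mu_6=\mathbf F_3^2\rtimes\mathrm{SL}_2(\mathbf F_3)$ acts on these nine lines as on the points of an affine plane. The twelve mirrors are the affine lines, and the triples are the parallel classes. The $3$-cycles in $\Sy_3$ act as translations, and $s$ inverts all translations.

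Let $J=\sum K_Y$, summed over the nonzero flats of $G_{25}$. It is a character of $D$.
\end{para}

\begin{lem}\label{hesse}
$J\le\Ind_{\langle s\rangle}^D1$.
\end{lem}

\begin{proof}
The odd part of $J$ is $\bigoplus_X\C[\Phi_X]^-$, over the nine lines of type $G_4$. The group $D$ is transitive on pairs $(X,\alpha)$ with $\alpha\in\Phi_X$, and such a pair is fixed by the reflection of order two with root line $X$. So $J^-\le\Ind_{\langle s\rangle}^D1$.

For the even part, consider the set $\mathcal F$ of triples $\{H_1,H_2,H_3\}$ equipped with a point of $T_{H_1}\times T_{H_2}\times T_{H_3}$. It is isomorphic to $D/(\Sy_3\times\{\pm1\})$. Let $\pi$ be the permutation character on the four triples. Expanding $\bigotimes_i(1+K_{H_i})$ shows that $\C[\mathcal F]$ contains the sum of $\pi$, all $K_H$, and all $K_X$ for axes $X$.

A line of type $G_4$ lies in one mirror of each triple, so $\pi_X$ is the restriction of $\pi$. If $1+\sigma$ is the permutation character on the nine lines, it follows that
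\[
J^+\le\C[\mathcal F]-(\pi-1)+(\pi-1)(1+\sigma)=\C[\mathcal F]+(\pi-1)\sigma .
\]
Since $\C[\mathcal F]\le\Ind_{\langle s\rangle}^D1$, we need only consider irreducible constituents $\rho$ of $(\pi-1)\sigma$. Such a $\rho$ factors through $D/\mu_6$ and has no translation invariants. It therefore has dimension $8$, and restricts to the sum of the eight nontrivial characters of $\mathbf F_3^2$. The element $s$ permutes these characters freely, so $\dim\rho^{s}=4$ and $\dim\rho^{\Sy_3}=1$. As $(\pi-1)\sigma$ has dimension $24$, the multiplicity of $\rho$ in $J^+$ is at most $1+3=\dim\rho^s$.
\end{proof}

\begin{para}[The group $G_{26}$]\label{G26}
The lines form three orbits, of types $G_4$, $C_2\times C_3$ and $G(3,1,2)$. The last consists of the axes, and is the only one not covered by \S\ref{roots}. For $X=\C e_3$ we have $N_X=G(3,1,2)\times\langle t\rangle\times\{\pm1\}$, and we put $T_X=N_X/\langle t,-s\rangle$.

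The even part of $\tau_X$ is $\C[T_{H_1}\times T_{H_2}]$, where $H_i=\{x_i=0\}$. It accounts for $K_V$, $K_{H_1}$ and $K_{H_2}$, and leaves $K_X^+=K_{H_1}\otimes K_{H_2}$. The odd part of $\tau_X$ is induced from the character of $\langle t,s,-1\rangle$ with values $1,-1,-1$ on these generators. This character is the restriction of $K_H$ for $H=\{x_1=x_2\}$. So $\tau_X^-$ contains the sum of the $K_H$ over the three mirrors of order two through $X$. Thus $K_X\ge0$.

At the origin, $J_0^+=J^+\le\reg$ by Lemma~\ref{hesse}. For the odd part let $A=\langle s,t\rangle\cong C_2\times C_3$, and let $\phi_{\pm,\lambda}$ be its character with $s\mapsto\pm1$ and $t\mapsto\lambda$. Then $J_0^-$ is the sum of three pieces.
\begin{itemize}
\item The lines of type $G_4$ give $J^-\le\Ind_{\langle s\rangle}^D1=\sum_\lambda\Ind_A^D\phi_{+,\lambda}$.
\item The axes and the mirrors of order two give at most $\Ind_{N_X}^D\tau_X^-\le\Ind_A^D\phi_{-,1}$, because each such mirror contains an axis.
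\item The lines of type $C_2\times C_3$ give at most $\Ind_A^D(\phi_{-,\omega}+\phi_{-,\bar\omega})$, because one of them has pointwise stabilizer $A$.
\end{itemize}
The three bounds add up to the regular character. So the rule is effective.
\end{para}

\begin{para}[The groups $G_{32}$ and $G_{25}$]\label{G32}
Let $W=G_{32}$. Its proper nontrivial parabolic subgroups have types $C_3$, $C_3\times C_3$, $G_4$, $G_4\times C_3$ and $G_{25}$. There are two orbits of lines: the root lines, of type $G_{25}$, and those of type $G_4\times C_3$. For a root line $X$, the group $N_X=G_{25}\times\mu_6$ acts on $X^\perp$ through $D$, and we put $T_X=D/\langle s\rangle$. Then $K_X\ge0$ by Lemma~\ref{hesse}. The other nonzero flats are covered by \S\ref{roots}.

Choose a line $X_i$ in each orbit, and let $A_i\subset N_{X_i}$ be the stabilizer of a point of $T_{X_i}$. Every nonzero flat contains a line, and $V$ contains lines of both types. Hence
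\[
J_0\le\Ind_{A_1}^W1+\Ind_{A_2}^W1-1 .
\]
If $A_1$ and $A_2$ generate $W$, then $\dim\rho^{A_1}+\dim\rho^{A_2}\le\dim\rho$ for every nontrivial irreducible $\rho$, and so $J_0\le\reg$. It remains to arrange this.

The group $W$ is generated by reflections $s_1,\dots,s_4$ with roots $\alpha_i$, where $s_i\alpha_i=\omega\alpha_i$. We have $|(\alpha_i,\alpha_{i+1})|^2=1/3$, and the other pairs are orthogonal. Let $X_2$ be the line fixed by $s_1,s_2,s_4$, and let $A_2$ be the stabilizer of $(\alpha_2,\pm\alpha_4)$. Take an orthonormal basis with $u_1=\alpha_2$, $u_2\in\mathrm{span}(\alpha_1,\alpha_2)$, $u_3=\alpha_4$ and $u_4\in X_2$. Let $\iota$ be the central involution of $\langle s_1,s_2\rangle\cong G_4$. Then $A_2$ contains
\[
a=\omega s_2^{-1}s_4^{-1}=\diag(1,\omega,1,\omega),\qquad b=-\iota=\diag(1,1,-1,-1).
\]
The coordinates of $\alpha=\alpha_3$ have squared absolute values $\frac13,\frac16,\frac13,\frac16$; the second of these follows from $(\alpha_3,\alpha_1)=0$. So $\alpha$ and $a\alpha$ are neither orthogonal nor proportional, and the plane $\Pi$ that they span satisfies $b\Pi=\Pi^\perp$.

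Let $X_1=\C\alpha$. Since $G(3,3,3)$ is irreducible, some conjugate $s'$ of $s$, acting on $\alpha^\perp$, moves the line $\Pi\cap\alpha^\perp$. Let $A_1$ be the preimage of $\langle s'\rangle$ in $N_{X_1}$. It contains $s_3$ and a lift $c$ of $s'$. The root $ca\alpha$ is not orthogonal to $\alpha$ and does not lie in $\Pi$.

Thus $\langle A_1,A_2\rangle$ contains the reflections in the roots $\alpha$, $a\alpha$, $b\alpha$, $ba\alpha$ and $ca\alpha$. These roots span $V$, and their nonorthogonality graph is connected. So the reflections generate an irreducible group of rank four, all of whose reflections have order three. By the Shephard--Todd classification it is $G_{32}$. Hence $G_{32}$ has an effective rule, and so does its parabolic subgroup $G_{25}$.
\end{para}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{classification}]
Reducible groups were treated in \S\ref{heredity}, and real groups in \S\ref{real}. Case (a), including the assertion about $R_2$, is \S\ref{obs1}.

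A group in (b) has $e$ even, or else $e$ odd and $4\mid p$. So it has a parabolic subgroup excluded by \S\ref{obs1} or \S\ref{obs2}. A group in (c) has the parabolic subgroup $G(m,p,r)$. This group and $G_{27}$ are excluded by \S\ref{obs3}. The group $G_{29}$ has a parabolic subgroup $G(4,4,3)$, the group $G_{31}$ has $G(4,2,2)$, and $G_{33}$ and $G_{34}$ have $G(3,3,3)$. By \S\ref{heredity}, no group on the list has an effective rule.

Conversely, a group $G(m,p,n)$ not on the list is covered by Proposition~\ref{infinite} or Proposition~\ref{ranktwo}. An exceptional group not on the list is real, or has rank two, or is one of $G_{24}$, $G_{25}$, $G_{26}$, $G_{32}$. These were treated in \S\ref{real}, Proposition~\ref{ranktwo}, and \S\S\ref{G24}, \ref{G26} and \ref{G32}.
\end{proof}

\end{document}
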